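\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}

\title{Polynomial-Time Convergence for Neural Networks\\ via Noisy Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether gradient descent on a depth two network recovers a target with the same architecture. Panigrahy, Sachdeva and Zhang constructed an activation for which a second-order descent finds at least one hidden node of a random target in $(d/\epsilon)^{O(d)}$ steps. We give an explicit activation for which ordinary stochastic gradient descent finds all of them in polynomial time. All weights are trained together on the squared loss, from a random start, with a constant step size and no regularization. The target may be any bounded network whose hidden weights are separated and whose output weights, of either sign, are not too small. The proof shows that sampling noise makes the unused nodes move like independent Brownian particles until each is captured by a different target node. We also obtain polynomial time with exact gradients and an $\ell_2$ penalty.
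\end{abstract}

\section{Introduction}

Neural networks are trained by stochastic gradient descent (SGD) on a non-convex loss, and there are few settings in which this is known to succeed. A basic test is proper learning. The labels come from a depth two network with $k$ hidden nodes and $d$ inputs, and we train a second network with the same architecture. Zero loss is attainable. Does training attain it?

Panigrahy, Sachdeva and Zhang \cite{PSZ} recast this as a question in electrodynamics. The hidden weights of the target are fixed protons, those of the hypothesis are moving electrons, and the activation determines the force. For $d\equiv3\pmod 4$ and each $\epsilon$, they construct an activation such that, on a random target, a second-order descent on a regularized loss brings \emph{some} electron within $\epsilon$ of \emph{some} proton in $(d/\epsilon)^{O(d)}$ steps. To recover the whole target they initialize and train one node at a time, with the same running time. They leave open whether training all the nodes together reaches the global minimum.

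We show that for a suitable activation it does, in polynomial time.

\subsection{Results and Contributions.}

Our activation is $\sigma(x,w)=\sqrt2\sin(\langle Ax,w\rangle+\pi/4)$, where the matrix $A$ stretches one direction. This is an ordinary sinusoidal neuron whose input $Ax$ has a covariance with one spike. The spike direction can be chosen at random, independently of the target weights. As in \cite{PSZ}, $x$ is a standard Gaussian and the potential is translationally invariant.

\begin{theorem}[informal statement of Theorem~\ref{thm:main}]
Suppose the hidden weights of the target have polynomial norms and inverse-polynomial separation, and its output weights have magnitudes between an inverse polynomial and $1$. Run online SGD on the squared loss of a randomly initialized network of the same width. With high probability, all hidden and output weights are recovered to within $\epsilon$ after $\mathrm{poly}(d,k)\log(1/\epsilon)$ steps.
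\end{theorem}

Each step uses one sample, so the sample complexity is also polynomial. Neither the activation nor the step size depends on $\epsilon$. The width may be exponential in $d$, and any hypothesis width $n\ge k$ works, so $k$ need not be known. The random targets of \cite{PSZ} satisfy the assumptions with high probability. Theorem~\ref{thm:exact} gives a polynomial bound in the infinite-sample model of \cite{PSZ}, with an $\ell_2$ penalty replacing the noise.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Result & Algorithm & Target & Nodes found & Steps\\ \hline
\cite[Thm 4.1]{PSZ} & joint, second order, penalty & random & one & $(d/\epsilon)^{O(d)}$\\
\cite[Thm 4.6]{PSZ} & node-wise, second order & random & all & $(d/\epsilon)^{O(d)}$\\
Theorem~\ref{thm:main} & joint, plain SGD & any separated & all & $\mathrm{poly}(d,k)\log(1/\epsilon)$\\
Theorem~\ref{thm:exact} & joint, exact gradient, penalty & any separated & all & $\mathrm{poly}(d,k,1/\epsilon)$\\ \hline
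\end{tabular}
\caption{Convergence Guarantees for Constructed Activations}
\end{table}

The degree of our polynomial is a very large absolute constant, and the size of the spike depends on an upper bound for the problem parameters. We make no claim about ReLU or sigmoid networks.

\subsection{Intuition and Techniques.}

The argument of \cite{PSZ} uses Earnshaw's theorem to locate stable critical points. We follow the trajectory instead. Our potential is narrow in the spike direction and wide in the others, so each proton acts only inside a thin slab. The slabs are disjoint, and so protons of opposite sign cannot cancel each other.

Outside the slabs there is almost no force. However, while some proton is unmatched, the stochastic gradient is noisy. With step size $\eta$, the charge of a free electron fluctuates at scale $\sqrt\eta$, and its position then diffuses with variance about $\eta^3$ per step. The diffusion is almost entirely along the spike. It is therefore recurrent, and finds a slab in polynomial time.

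Two things could go wrong. First, a matched pair also fluctuates, and might block a passing electron. We choose the initial scale so that a free electron couples to any proton with strength at most about $\kappa$, where $\eta\ll\kappa\ll\sqrt\eta$. An unmatched proton pulls by $\eta\kappa^2\gg\eta^3$ per step, which overcomes the diffusion. A matched pair pushes by $\eta^2\kappa$, which is also much larger than $\eta^3$, but we show that this push averages out. Second, two electrons might fall onto one proton. This requires a planar Brownian motion to leave a quadrant near its corner, and a harmonic test function shows that this is unlikely.

\subsection{Related Work.}

With ReLU activation and equal widths, spurious local minima are common \cite{SS}. Positive results since \cite{PSZ} have changed the loss \cite{GLM}, started near the optimum \cite{ZGJ}, or used very wide hypotheses \cite{CB,Chi}. The closest polynomial-time result we know is due to Ren, Nichani, Wu and Lee \cite{RNWL}. They analyze online SGD for a class of even activations, with at most $d^c$ orthonormal hidden weights, non-negative output weights and logarithmic overparameterization. Their inputs are isotropic and their rates are far better than ours, so neither result contains the other. At equal widths, Li, Li, Wu and Wang \cite{LLWW} treat two ReLU neurons. Logarajah, Knoblauch and Sharrock \cite{LKS} exclude spurious minima for positive charges in one dimension when the output weights are optimized exactly. We know of no earlier polynomial-time guarantee for joint training at equal widths on arbitrary separated, signed targets, for any activation.

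Several ingredients come from elsewhere. Sinusoidal features realize the Gaussian kernel \cite{RR}. Spiked inputs are known to help single-index learning when the spike is aligned with the target \cite{MWSE}. Marion and Berthier \cite{MB} use a separation of time scales to move neurons onto the jumps of a one-dimensional target. Slow motion of SGD along a manifold of minimizers is studied in \cite{BGVV,LWA}. Our averaging argument is a quantitative use of the perturbed test function method \cite{Kus}. Section~\ref{sec:radial} adapts the lower bound construction of \cite{DKKZ}.

\section{Networks, Potentials, and Noisy Electron-Proton Dynamics}

\subsection{Preliminaries.}

Let $X\sim\mathcal N(0,I_d)$, and write $|\cdot|$ for the Euclidean norm. The target and the hypothesis are
\[
f(x)=\sum_{j=1}^k b_j\sigma(x,w_j),\qquad \hat f(x)=\sum_{i=1}^n a_i\sigma(x,\theta_i).
\]
The residual is $e=\hat f-f$, the loss is $L=\frac12\E\, e(X)^2$, and the \textbf{potential} is $\Phi(\theta,w)=\E[\sigma(X,\theta)\sigma(X,w)]$.

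\begin{definition}
Let $u$ be a unit vector and $R\ge1$. The target is \textbf{$(R,\gamma,\beta)$-regular along $u$} if $|w_j|\le R$, $\beta\le|b_j|\le1$ and $|\langle u,w_j-w_{j'}\rangle|\ge\gamma$ for all $j$ and all $j'\ne j$.
\end{definition}

For a parameter $\Lambda\geq 1$, our activation is
\begin{equation}\label{eq:act}
\sigma(x,w)=s(\langle Ax,w\rangle),\qquad s(t)=\cos t+\sin t,\qquad A=R^{-1}\big(I+(\Lambda-1)uu^T\big).
\end{equation}
Since $s(t)s(t')=\cos(t-t')+\sin(t+t')$, its potential is $\Phi(\theta,w)=K(A(\theta-w))$, where $K(v)=\exp(-|v|^2/2)$.

\subsection{Noisy Electron-Proton Dynamics}

A step of \textbf{online SGD} draws a fresh $X$ and subtracts $\eta\nabla\big(\frac12e(X)^2\big)$ from $(\boldsymbol a,\boldsymbol\theta)$. We write $\Delta Z=Z_{t+1}-Z_t$, and $\E_t$ for expectation given the past.

Rotate so that $u=e_1$. The \textbf{electrons} are $v_i=A\theta_i=(y_i,z_i)\in\R\times\R^{d-1}$, and the \textbf{protons} are $p_j=Aw_j=(q_j,p_j')$. Put $\Gamma=A^2=R^{-2}\mathrm{diag}(\Lambda^2,1,\dots,1)$. The field acting on electron $i$ is
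\[
F_i(v)=\sum_{l\ne i}a_lK(v-v_l)-\sum_jb_jK(v-p_j).
\]
We have $\E[e(X)s(v_i\cdot X)]=a_i+F_i(v_i)$ and $\E[e(X)s'(v_i\cdot X)X]=\nabla F_i(v_i)$. Let $-\xi_i$ and $-\zeta_i$ be the deviations of these two random variables from their means. Then SGD reads
\begin{equation}\label{eq:dyn}
\Delta a_i=-\eta\big(a_i+F_i(v_i)\big)+\eta\xi_i,\qquad
\Delta v_i=-\eta a_i\Gamma\nabla F_i(v_i)+\eta a_i\Gamma\zeta_i .
\end{equation}
This is the electron-proton dynamics of \cite{PSZ}, with trained charges and with noise.

\section{Radial Potentials and Vanishing Forces}\label{sec:radial}

The potential constructed in \cite{PSZ} is radial. We first explain why ours is not. The target below follows the alternating construction of \cite{DKKZ}.

\begin{proposition}
Let $d\ge3$ and $k=2m$. Let $\sigma$ be any activation whose potential is a continuous function of $|\theta-w|$ with $\Phi(w,w)=1$. Let $w_1,\dots,w_k$ be a regular $k$-gon on a unit great circle, let $\Theta$ be a uniformly random rotation, and put $f_\Theta=\sum_j(-1)^j\sigma(\cdot,\Theta w_j)$. Then for every $g$ with $\E g(X)^2\le1$,
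\[
\E_\Theta\big(\E_X[g(X)f_\Theta(X)]\big)^2\le k^2\Big/\binom{m+d-2}{m}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal Tg(w)=\E[g(X)\sigma(X,w)]$, viewed in $L^2$ of the uniform distribution on the sphere. The operator $\mathcal T\mathcal T^*$ has kernel $\Phi$, so it is positive, has trace $1$ and commutes with rotations. On the spherical harmonics of degree $l$ it is therefore a scalar, at most the reciprocal of their dimension. For $l\ge m$ that dimension is at least $N=\binom{m+d-2}{m}$. So the part of $\mathcal Tg$ of degree at least $m$ has squared norm at most $1/N$. The remaining part restricts to each great circle as a trigonometric polynomial of degree less than $m$, and its alternating sum over the $k$-gon vanishes. Apply Cauchy--Schwarz to the $k$ terms.
\end{proof}

For $k=2d^2$ the binomial coefficient is at least $d^{d-2}$. Suppose an algorithm asks for $d^{d/4}$ such correlations, each to within $d^{-d/4}$. With probability $1-o(1)$ all the answers can be $0$, which reveals nothing about $\Theta$. Gradients and Hessians of $L$ depend on the target only through correlations. Thus, with a radial potential, methods that use them to polynomial precision cannot recover all separated targets in polynomial time. The proposition does not restrict algorithms that see individual samples.

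\section{A Realizable Potential with Polynomial Convergence Guarantees}

For an injection $\pi:[k]\to[n]$, define the parameter error
\[
N^\pi=\sum_{j=1}^k\Big((a_{\pi(j)}-b_j)^2+|\theta_{\pi(j)}-w_j|^2\Big)+\sum_{i\notin\pi([k])}a_i^2 .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $P_0$ such that the following holds. Let $n\ge k$, $\delta\in(0,1)$ and $d\ge C\ln(2n/\delta)$, and let
\[
P\ge\max\{P_0,\,d,\,n,\,R,\,R/\gamma,\,1/\beta,\,1/\delta\},\qquad \Lambda=P^{21},\qquad \eta=P^{-C},\qquad H=\ln(1/\eta).
\]
Let $\sigma$ be given by \eqref{eq:act}, and let the target be $(R,\gamma,\beta)$-regular along $u$. Run online SGD with step size $\eta$, starting from $a_i=0$ and independent $\theta_i\sim\mathcal N(0,\frac{1.7R^2H}{d}I_d)$. With probability at least $1-\delta$, there is an injection $\pi$ such that
\[
N^\pi_t\le\exp\big(-\eta^2(t-\eta^{-3})\big)\qquad\text{for all }t\ge\eta^{-3}.
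\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item In \cite{PSZ}, $k=\mathrm{poly}(d)$, the $b_j$ are uniform in $[-1,1]$, and $w_j\sim\mathcal N(0,\varsigma^2I)$ with $\varsigma^2$ of order $d\log d$. With probability $1-O(1/d)$ such a target is regular along $e_1$, with $R=2\varsigma\sqrt d$, $\gamma=\varsigma/(k^2d)$ and $\beta=1/(kd)$. So $P=\mathrm{poly}(d)$.
\item If we know only that $|w_j-w_{j'}|\ge\gamma_0$, choose $u$ uniformly at random. Since $\Pr(|u_1|\le t)\le t\sqrt d$, we get $\gamma=\delta\gamma_0/(k^2\sqrt d)$ with probability at least $1-\delta$.
\item If $d<C\ln(2n/\delta)$, the learner can append independent Gaussian coordinates to the input. This pads each $w_j$ with zeros, and the theorem then applies.
\end{enumerate}

We now fix conventions for the proof. We write $\cO(x)$ for a quantity of norm at most $P^cx$, where $c$ is an absolute constant \emph{that does not depend on $C$}. Only finitely many such constants occur. We take $C$ so large that $\cO(\eta^{\alpha+0.001})\le\eta^\alpha/10$ in each case. We then take $P_0$ so large that $H\le\sqrt P$ and $e^{-P}\le\eta^{100}$. A quantity is \textbf{negligible} if it is $\cO(\eta^{10})$. Put
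\[
\kappa=\eta^{0.84},\qquad \nu=\eta^{0.47},\qquad T=\lfloor\eta^{-3}\rfloor,\qquad T_c=\lceil\eta^{-2.75}\rceil,
\]
and note that $\eta\le\nu^2\le\kappa\le\nu$. Regularity gives $|p_j'|\le1$, $|q_j|\le\Lambda$ and $|q_j-q_{j'}|\ge P^{20}$.

Our first lemma describes the initial positions $(y_i^0,z_i^0)$. All the lemmas are proved in the appendix.

\begin{lemma}\label{lem:init}
With probability at least $1-\delta/2$, for all $i$, all $l\ne i$ and all $j$,
\[
1.69H\le|z_i^0|^2\le1.71H,\qquad |z_i^0\pm z_l^0|^2\ge3.2H,\qquad |y_i^0|\le P\Lambda,\qquad |y_i^0-q_j|\ge P^{16}.
\]
\end{lemma}

Fix such an initialization. Since $\Pr(|X|>P)\le2^{d/2}e^{-P^2/4}$, the first $T$ samples can be coupled with samples conditioned on $|X|\le P$, with negligible probability of disagreement. We use the conditioned samples everywhere except in Lemma~\ref{lem:local}. Conditioning has a negligible effect on the mean of any function that is $\cO((1+|X|)^2)$. So after recentering $\xi_i$ and $\zeta_i$, equations \eqref{eq:dyn} hold up to negligible terms. Moreover $\xi_i,\zeta_i=\cO(1)$ as long as all $|a_l|\le2$.

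We divide the run into phases, for the analysis only. At first every electron is \textbf{free} and every proton is \textbf{bare}. A \textbf{search phase} lasts until $|y_i-q_j|\le1$ for some free $i$ and bare $j$. Then $i$ and $j$ become partners, $j$ is no longer bare, and $i$ is \textbf{falling} during a \textbf{capture phase} of $T_c$ steps. After that $i$ is \textbf{bound}, and a new search phase begins if a bare proton remains. We monitor four conditions.
\begin{enumerate}
\item[(G1)] Free electrons have $|a_i|\le\nu$, and during a capture phase they stay within $\eta^{0.02}$ of where they began it. An electron $i$ with partner $j$ satisfies $|a_i|\le2$ and $|v_i-p_j|\le P/4$ while falling, and $|a_i-b_j|+|v_i-p_j|\le\nu$ once bound.
\item[(G2)] Free electrons have $|z_i-z_i^0|\le1$.
\item[(G3)] $|y_i-q_j|\le Y:=P^6\Lambda$ for all free $i$ and bare $j$.
\item[(G4)] At most one free electron $i$ has $|y_i-q_j|\le P$ for some bare $j$.
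\end{enumerate}
Condition (G1) is checked at all times. The others are checked during search phases, including their last instants, before relabeling. Let $\tau$ be the first time at which a condition fails, or $k$ electrons are bound, or $t=T$. The run \textbf{succeeds} if at time $\tau$ no condition fails and $k$ electrons are bound.

The next lemma says that a falling electron reaches its partner and stays there.

\begin{lemma}\label{lem:capture}
The probability that (G1) fails at time $\tau$ is at most $\eta^{0.02}$. This remains true if $\xi_i,\zeta_i$ are any $\cO(1)$ martingale differences and \eqref{eq:dyn} holds only up to $\cO(\eta^3)$.
\end{lemma}

The main step is to show that free electrons move like independent Brownian motions with a common clock. Let $B=\sum_{j\text{ bare}}b_j^2$. Put $D_t=\eta^3B^2\Lambda^4/(4R^4)$ on search steps and $D_t=0$ on capture steps, and let
\[
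\cD V=\sum_i\Big(\partial_{y_i}^2V+\Lambda^{-4}\Tr\nabla_{z_i}^2V\Big).
\]

\begin{lemma}\label{lem:dynkin}
Let $V$ be a function of the positions of one or two electrons. Let $\tau'\le\tau$ be a stopping time before which these electrons are free. Suppose that at all times $t<\tau'$ we have $|\partial_{y_i}V|+\Lambda^{-1}|\nabla_{z_i}V|\le M$, and that the derivatives of $V$ of orders $1$ to $4$ are $\cO(1)$ within distance $1/2$ of the current positions. Then
\[
\Big|\E\Big[V_{\tau'}-V_0-\sum_{t<\tau'}D_t(\cD V)_t\Big]\Big|\le6P^2M+\eta^{0.01}.
\]
\end{lemma}

Four choices of $V$ then rule out the remaining kinds of failure.

\begin{lemma}\label{lem:search}
The run succeeds with probability at least $1-P^{-2}$.
\end{lemma}

Finally, once no proton is bare, the noise is proportional to the error and the convergence is linear.

\begin{lemma}\label{lem:local}
Suppose that $|a_{\pi(j)}-b_j|+|v_{\pi(j)}-p_j|\le\nu$ for all $j$, and that the other electrons have $|a_i|\le\nu$ and $|z_i-z_i^0|\le2$. Run SGD from this state with unconditioned samples. With probability at least $1-\eta^{0.4}$, we have $N_t^\pi\le(1-\eta P^{-4})^t$ for all $t\ge0$.
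\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:init} and~\ref{lem:search} and the coupling, with probability at least $1-\delta/2-2P^{-2}$, SGD reaches a state as in Lemma~\ref{lem:local} within $T\le\eta^{-3}$ steps. Apply that lemma at the first such time, using the strong Markov property. The theorem follows because $\eta P^{-4}\ge\eta^2$ and $2P^{-2}+\eta^{0.4}\le\delta/2$.
\end{proof}

\subsection{Exact-Gradient Analysis}

The noise is essential in Theorem~\ref{thm:main}. Suppose we run exact gradient descent from the same start. While each electron is within $1$ of its initial position, the field of the protons is at most $e^{-P^2}$ there. The matrix $(K(v_i-v_l))_{i,l}$ is positive semidefinite with norm at most $n$, so $|\boldsymbol a|$ grows by at most $e^{-P^2}$ per step. Hence no electron moves a distance $1$ in the first $e^P$ steps.

A weak $\ell_2$ penalty can replace the noise. We center it far to one side of the target, so that it drags the electrons across the slabs.

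\begin{theorem}\label{thm:exact}
Assume the conditions of Theorem~\ref{thm:main}, and add $2PRu$ to each initial $\theta_i$. Run exact gradient descent with step size $\eta$ on
\[
G=L+\frac{\eta^2}{2}\sum_i|\theta_i+P^5Ru|^2 .
\]
With probability at least $1-\delta$ over the initialization, there are $t\le\eta^{-3}$ and $\pi$ with $N_t^\pi\le\eta^{0.9}$. In particular, if $P\ge1/\epsilon$, all the target weights are recovered to within $\epsilon$.
\end{theorem}

We do not know whether some other activation gives polynomial time with neither noise nor a penalty.

\appendix

\section{Initialization, Fields, and Noise}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
The variables $|z_i^0|^2/(1.7H)$ and $|z_i^0\pm z_l^0|^2/(3.4H)$ have law $\chi^2_{d-1}/d$. There are $n^2$ of them, and each lies in $[0.995,1.005]$ except with probability $2e^{-cd}$, for an absolute $c>0$. For large $C$ this costs at most $\delta/4$. Each $y_i^0$ is a centered Gaussian with variance between $\Lambda^2/P$ and $P\Lambda^2$. So $\Pr(|y_i^0|>P\Lambda)\le2e^{-P/2}$ and $\Pr(|y_i^0-q_j|<P^{16})\le P^{-4.5}$. Take a union bound.
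\end{proof}

The derivatives of $K$ of orders $0$ to $4$ at $\omega$ are bounded by a constant times $(1+|\omega|)^4K(\omega)$. Since $H$ is large, they are
\begin{equation}\label{eq:K}
\begin{cases}
\cO(\kappa)&\text{if }|\omega|\ge\sqrt{1.69H}-10,\\
\cO(\eta^{1.5})&\text{if }|\omega|\ge\sqrt{3.2H}-10,\\
\text{negligible}&\text{if }|\omega|\ge P/4.
\end{cases}
\end{equation}
In the other direction, $K(\omega)\ge\eta^{0.86}$ if $|\omega|\le\sqrt{1.71H}+10$.

Let $U(v)=\sum_{j\text{ bare}}b_jK(v-p_j)$. Let $(x_\alpha)$ list the coordinates of the vectors $(a_l-b_j,v_l-p_j)$, where $l$ runs over the bound electrons and $j$ is the partner of $l$. Let $h_\alpha\ge P^{-4}$ be the corresponding diagonal entries of $\mathrm{diag}(1,b_j^2\Gamma)$.

\begin{lemma}\label{lem:field}
The following hold for $t<\tau$.
\begin{enumerate}
\item[(a)] If $i$ is free, then
\[
F_i(v_i)=-U(v_i)+\cO(\kappa\nu),\qquad
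\nabla F_i(v_i)=-\nabla U(v_i)+\sum_\alpha G_\alpha(v_i)x_\alpha+\cO(\kappa\nu^2).
\]
The functions $G_\alpha$ depend only on the target. The functions $U,\nabla U,G_\alpha$ and their first two derivatives are $\cO(\kappa)$ within distance $1$ of $v_i$. In a capture phase, $U(v_i)$ and $\nabla U(v_i)$ are negligible.
\item[(b)] If $i$ has partner $j$, then $F_i+b_jK(\cdot-p_j)$ and its gradient at $v_i$ are negligible when $i$ is falling, and $\cO(\kappa\nu)$ when $i$ is bound.
\item[(c)] $\E_t\Delta x_\alpha=-\eta h_\alpha x_\alpha+\cO(\eta\nu^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A free electron has $|z_i-z_i^0|\le2$. Its distance is therefore at least $\sqrt{1.69H}-4$ from every proton and bound electron, and at least $\sqrt{3.2H}-4$ from every other free electron. By \eqref{eq:K}, the other free electrons contribute $\cO(\nu\eta^{1.5})=\cO(\kappa\nu^2)$. A bound pair contributes $a_lK(v-v_l)-b_jK(v-p_j)$. Expanding its gradient to first order in the $x_\alpha$ gives $G_\alpha=\nabla K(\cdot-p_j)$ or $G_\alpha=-b_j\partial_m\nabla K(\cdot-p_j)$. In a capture phase, (G4) and (G1) keep every free electron at distance at least $P/2$ from the bare protons, the falling electron and its partner. This proves (a).

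The same distances, together with $|q_j-q_{j'}|\ge P^{20}$, give (b). For (c), substitute (b) in \eqref{eq:dyn} and use $K(v)=1+\cO(|v|^2)$ and $\nabla K(v)=-K(v)v$.
\end{proof}

\begin{lemma}\label{lem:noise}
On a search step $t<\tau$, let $i$ be free and let $l\ne i$. Then
\[
\E_t\xi_i^2=B+\cO(\nu),\qquad \E_t\zeta_i\zeta_i^T=BI+\cO(\nu),
\]
and all covariances between $(\xi_i,\zeta_i)$ and $(\xi_l,\zeta_l)$ are $\cO(\nu)$.
\end{lemma}

\begin{proof}
The means $a_i+F_i(v_i)$ and $\nabla F_i(v_i)$ are $\cO(\nu)$, so we may use uncentered moments. On $|X|\le P$ we have $e=e_0+\cO(\nu)$, where $e_0(X)=-\sum_{j\text{ bare}}b_js(p_j\cdot X)$. Replace $e$ by $e_0$ and remove the conditioning.

Now expand $s$ and $s'$ into exponentials. If $\psi$ is a monomial of degree at most $2$, then $\E[\psi(X)\exp(\mathrm i\omega\cdot X)]$ equals a derivative of $K$ at $\omega$, up to a unit factor. In a cross moment the frequencies are $\omega=\pm p_j\pm p_{j'}\pm v_i\pm v_l$. By Lemma~\ref{lem:init}, their last $d-1$ coordinates have norm at least $\sqrt{1.69H}-10$, whether $l$ is free or bound. So these moments are $\cO(\kappa)$.

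For the other two moments, use $s(t)^2=1+\sin2t$ and $s'(t)^2=1-\sin2t$. The sine terms have frequencies $\pm p_j\pm p_{j'}\pm2v_i$ and contribute $\cO(\kappa)$. What remains is $\E[e_0^2\psi]$ with $\psi$ even. This equals $\sum_{j,j'}b_jb_{j'}\E[\psi(X)\cos((p_j-p_{j'})\cdot X)]$, which is $B\,\E\psi$ plus negligible terms.
\end{proof}

\begin{lemma}\label{lem:ou}
Let $t_0\le t_1\le T$ be stopping times, and let $\mu\in(0,1]$ and $\lambda\ge0$ be constants. Suppose that $S_{t+1}\le(1-\eta\mu)S_t+\eta m_t+\eta\lambda$ for $t_0\le t<t_1$, where the $m_t=\cO(1)$ are martingale differences. Except with negligible probability,
\[
S_t\le(1-\eta\mu)^{t-t_0}S_{t_0}+\cO\big((\lambda+\sqrt\eta)/\mu\big)\qquad\text{for all }t_0\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
Set $m_r=0$ outside $[t_0,t_1)$ and unroll the recursion. For fixed $t$, the coefficients in $\sum_{r<t}\eta(1-\eta\mu)^{t-1-r}m_r$ have squares summing to at most $\eta/\mu$. By Azuma's inequality this sum is $\cO(\sqrt{\eta/\mu})$ except with probability $e^{-P}$. Take a union bound over $t\le T$.
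\end{proof}

\section{Convergence of a Falling Electron}

\begin{proof}[Proof of Lemma~\ref{lem:capture}]
We use the dynamics only at times $t<\tau$, and the resulting bounds hold up to and including $\tau$. Events of negligible probability are discarded without comment.

\emph{Free electrons.} By Lemma~\ref{lem:field}(a), $F_i(v_i)=\cO(\kappa)$. Lemma~\ref{lem:ou} applied to $\pm a_i$ gives $|a_i|=\cO(\sqrt\eta)<\nu$. In a capture phase $\nabla F_i(v_i)=\cO(\kappa\nu)$, so the total drift of $v_i$ is $\cO(T_c(\eta\kappa\nu^2+\eta^3))=\cO(\eta^{0.03})$. By Azuma's inequality its martingale part stays $\cO(\eta\nu\sqrt{T_c})=\cO(\eta^{0.095})$. So it moves less than $\eta^{0.02}$.

Now let an electron start to fall at time $t_0<\tau$. Drop the indices, put its partner at the origin, and write $\phi=K(v)$. By Lemma~\ref{lem:field}(b), while it is falling,
\begin{equation}\label{eq:one}
\Delta a=-\eta(a-b\phi)+\eta\xi+\cO(\eta^3),\qquad
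\Delta v=-\eta ab\phi\,\Gamma v+\eta a\Gamma\zeta+\cO(\eta^3).
\end{equation}
Once it is bound, the same equations hold with errors $\cO(\eta^2)$.

\emph{The weak field.} Put $\phi_1=\eta^{0.005}$. Let $t_1$ be the first time after $t_0$ at which $\phi\ge\phi_1$, or $|a|>2\phi_1$, or $|v|>|v_{t_0}|+1$, capped at $\tau$ and at $t_0+T_c$. We have $\sqrt{1.69H}-2\le|v_{t_0}|\le\sqrt{1.71H}+3$. So before $t_1$ we have $\eta^{0.86}\le\phi<\phi_1$ and $1\le|v|\le P/4$.

On this interval $\Delta\phi=\cO(\eta\phi_1^2)$, and initially $|a-b\phi|\le2\nu$. Lemma~\ref{lem:ou} applied to $\pm(a-b\phi)$ gives
\begin{equation}\label{eq:track}
a-b\phi=\cO(\phi_1^2)\qquad\text{on }[t_0,t_1].
\end{equation}
In particular $|a|$ does not exceed $2\phi_1$.

Let $J=b\phi\,v^T\Gamma v$. This function and its first two derivatives are $\cO(\phi)$ along each step. From \eqref{eq:one},
\begin{align*}
\E_t\Delta(|v|^2/2)&=-\eta aJ+\cO(\eta^2a^2+\eta^3),\\
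\E_t\Delta(aJ)&=-\eta(a-b\phi)J+\cO\big(\eta a^2\phi^2+\eta^2(a^2+\phi^2)+\eta^3\big),\\
\E_t\Delta(a^2)&\le-\eta a^2+\eta\phi^2+\cO(\eta^2).
\end{align*}
Define $Z=|v|^2/2-aJ+\eta^{0.9}a^2$. The terms $\eta aJ$, whose sign we do not control, cancel in $\E_t\Delta Z$. We also have $b\phi J\ge P^{-4}\phi^2$, $a^2\le4\eta^{0.01}$ and $\eta\phi^2\ge\eta^{2.72}$. So all the error terms are absorbed, and
\[
\E_t\Delta Z\le-\tfrac12\big(P^{-4}\eta\phi^2+\eta^{1.9}a^2\big).
\]
Moreover $\Delta Z=\cO(\eta(|a|+\phi))$, so $(\Delta Z)^2\le\eta^{0.09}|\E_t\Delta Z|$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the process $\exp(\eta^{-0.09}Z)$ is a supermartingale on $[t_0,t_1]$. By the maximal inequality, $Z\le Z_{t_0}+1$ throughout. Since $Z$ is within $1/2$ of $|v|^2/2$, we get $|v|^2\le|v_{t_0}|^2+4$. Hence $|v|$ does not exceed $|v_{t_0}|+1$.

Optional stopping for $Z$ gives $\E(t_1-t_0)=\cO(\eta^{-2.72})$. So except with probability $\cO(\eta^{0.03})$, we have $t_1\le t_0+T_c/2$, and either $t_1=\tau$ or $\phi\ge\phi_1$ at time $t_1$. Only the second case needs more work.

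\emph{The strong field.} Consider the loss of this pair alone,
\[
\ell=\tfrac12(a-b\phi)^2+\tfrac12b^2(1-\phi^2)=\tfrac12b^2-\big(ab\phi-\tfrac12a^2\big).
\]
Put $\rho=\beta^2\phi_1^2/8$ and $\mu=\rho^2/R^2$, so that $1/\mu=\cO(\eta^{-0.02})$. By \eqref{eq:track}, $\ell\le b^2/2-2\rho$ at time $t_1$. In the region $\Omega=\{\ell\le b^2/2-\rho\}$ we have $|a|\le2$ and $ab\phi\ge\rho$, and hence $|v|\le P/4$.

The gradient of $\ell$ is $(a-b\phi,\,ab\phi v)$. Since $\phi^2|v|^2\le1-\phi^2\le|v|^2$, on $\Omega$ it is $\cO(\sqrt\ell)$ and satisfies
\[
(a-b\phi)^2+(ab\phi)^2v^T\Gamma v\ge2\mu\ell .
\]
Taylor's formula now gives $\Delta\ell\le-2\eta\mu\ell+\eta m+\cO(\eta^2)$, for a martingale difference $m=\cO(\sqrt\ell)$. Let $S=\sqrt{\ell+\eta}$. We have $\Delta S\le\Delta\ell/(2S)$ and $\ell/S\ge S-\sqrt\eta$, so
\[
S_{t+1}\le(1-\eta\mu)S_t+\eta\frac{m}{2S_t}+\cO(\eta^{3/2}).
\]
By Lemma~\ref{lem:ou}, $S_t\le(1-\eta\mu)^{t-t_1}S_{t_1}+\cO(\eta^{0.48})$ up to time $\tau$ or the first exit from $\Omega$. In particular $\ell_t\le\ell_{t_1}+\cO(\eta^{0.48})$, so there is no exit. From time $t_0+T_c$ on we get $\sqrt\ell=\cO(\eta^{0.48})$, and therefore $|a-b|+|v|=\cO(\eta^{0.48})<\nu$.

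There are at most $k$ falling electrons, so the total failure probability is $\cO(\eta^{0.03})\le\eta^{0.02}$.
\end{proof}

\section{Diffusion of the Free Electrons}

We first average over the rapidly fluctuating charges in a single step. Define the attraction
\[
g_i=\eta\,U(v_i)\,\Gamma\nabla U(v_i).
\]

\begin{lemma}\label{lem:step}
Fix a search phase, and let $V$ and $\tau'$ be as in Lemma~\ref{lem:dynkin}. There is a function $\tilde V$ of the state such that, for every step $t<\tau'$ of the phase, $\tilde V-V=\cO(\kappa\nu)$ at times $t$ and $t+1$, and
\[
\E_t\Delta\tilde V=\sum_ig_i\cdot\nabla_iV+D_t\,\cD V+\cO(\eta^{3.15}).
\]
\end{lemma}

\begin{proof}
Note that $\eta^{3.15}=\eta\kappa^2\nu$. Sums over $i$ run over the arguments of $V$, and $\nabla_i=\nabla_{v_i}$. Since $\Delta v_i=\cO(\eta\nu)$, Taylor's formula and Lemmas~\ref{lem:field}(a) and~\ref{lem:noise} give
\begin{equation}\label{eq:taylor}
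\E_t\Delta V=\eta\sum_i\Big(J_i\,a_i+\sum_\alpha J_{i\alpha}\,a_ix_\alpha+J_i'\,a_i^2\Big)+\cO(\eta\kappa\nu^3+\eta^2\nu^3),
\end{equation}
where
\[
J_i=\nabla_iV^T\Gamma\nabla U(v_i),\qquad J_{i\alpha}=-\nabla_iV^T\Gamma G_\alpha(v_i),\qquad J_i'=\tfrac12\eta B\Tr(\Gamma^2\nabla_i^2V).
\]
The error in \eqref{eq:taylor} is $\cO(\eta\kappa^2\nu)$, because $\eta\le\nu^2\le\kappa$.

Each main term has the form $\eta JQ$. The factor $J$ depends only on the positions of free electrons, and it is $\cO(\kappa)$ together with its first two derivatives. Since $\E_t\Delta v_i=\cO(\eta\kappa\nu)$, we get
\[
\Delta J=\cO(\eta\kappa\nu),\qquad \E_t\Delta J=\cO(\eta\kappa^2\nu).
\]
The factor $Q$ is $a_i$, $a_ix_\alpha$ or $a_i^2$, so $|Q|\le\nu$ and $\Delta Q=\cO(\eta)$. By Lemmas~\ref{lem:field} and~\ref{lem:noise},
\begin{align*}
\E_t\Delta a_i&=-\eta\big(a_i-U(v_i)\big)+\cO(\eta\kappa\nu),\\
\E_t\Delta(a_ix_\alpha)&=x_\alpha\big(-\eta a_i+\cO(\eta\kappa)\big)+a_i\big(-\eta h_\alpha x_\alpha+\cO(\eta\nu^2)\big)+\cO(\eta^2\nu),\\
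\E_t\Delta(a_i^2)&=2a_i\big(-\eta a_i+\cO(\eta\kappa)\big)+\eta^2\big(B+\cO(\nu)\big).
\end{align*}
In each case $\E_t\Delta Q=-\eta h(Q-\bar Q)+\cO(\eta\kappa\nu)$, where $(h,\bar Q)$ is respectively
\[
(1,\,U(v_i)),\qquad(1+h_\alpha,\,0),\qquad(2,\,\eta B/2).
\]
From $\Delta(JQ)=J\Delta Q+Q\Delta J+\Delta J\Delta Q$ we obtain
\[
\E_t\Delta(JQ/h)=-\eta JQ+\eta J\bar Q+\cO(\eta\kappa^2\nu).
\]
Let $\tilde V=V+\sum JQ/h$, with one summand for each main term of \eqref{eq:taylor}. Then $\E_t\Delta\tilde V=\eta\sum J\bar Q+\cO(\eta\kappa^2\nu)$, which is the stated formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dynkin}]
We first bound the total attraction felt by a free electron $i$ on search steps. The vector $g_i$ is negligible unless $|y_i-q_j|\le P$ for some bare $j$. In that case, up to negligible terms,
\[
g_i=-\eta b_j^2K(v_i-p_j)^2\,\Gamma(v_i-p_j).
\]
Its first coordinate $g_{i1}$ points toward $q_j$. Since $|y_i-q_j|>1$ and $|z_i-p_j'|\le P$, its other coordinates have norm at most $|g_{i1}|/\Lambda$.

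Let $r$ be the distance from $y_i$ to the nearest bare $q_j$. Choose a concave non-decreasing function $\psi$ with $\psi(r)=r$ on $[0,P]$, constant on $[2P,\infty)$, and with four bounded derivatives. Then $0\le\psi\le2P$, and $\psi(r)$ is smooth in $y_i$ away from the bare $q_j$. Lemma~\ref{lem:step} for this test function gives $\E_t\Delta\tilde\psi\le-|g_{i1}|+\cO(\eta^{3.15})$. By optional stopping, the expected sum of $|g_{i1}|$ over one search phase, stopped at $\tau$, is at most $2P+1$. Over all search phases it is at most $3P^2$.

Now apply Lemma~\ref{lem:step} to $V$, and sum over the search steps before $\tau'$. The terms $g_i\cdot\nabla_iV$ contribute at most $3P^2M$ in expectation for each of the two electrons. The one-step errors total $\cO(T\eta^{3.15})=\cO(\eta^{0.15})$. Passing between $V$ and $\tilde V$ at the ends of the phases costs $\cO(\kappa\nu)$. By (G1), $V$ changes by $\cO(\eta^{0.02})$ in each capture phase. These last three contributions total at most $\eta^{0.01}$.
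\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Lemma~\ref{lem:capture} handles (G1). Let $\tau_{ij}$ be the first time at which $i$ stops being free or $j$ stops being bare, capped at $\tau$. Before $\tau_{ij}$ we have $|y_i-q_j|>1$, and steps are shorter than $1/2$. So $y_i-q_j$ keeps its sign through time $\tau_{ij}$, and we may treat $r=|y_i-q_j|$ as an affine function of $y_i$. Its initial value satisfies $P^{16}\le r_0\le2P\Lambda$. We apply Lemma~\ref{lem:dynkin} four times.

\emph{Condition (G3).} Taking $V=r$ gives $\E r_{\tau_{ij}}\le3P\Lambda$. By Markov's inequality and a union bound, (G3) fails at $\tau$ with probability at most $P^2\cdot3P\Lambda/Y=3P^{-3}$.

\emph{Running time.} Take $V=r(2Y-r)$. Through time $\tau_{ij}$ we have $r\le Y+2$, so $V\ge0$. Also $\cD V=-2$, and we may take $M=2Y$. Hence
\[
2\,\E\sum_{t<\tau_{ij}}D_t\le2Yr_0+12P^2Y+1\le6P^7\Lambda^2 .
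\]
Since $n\ge k$, on every search step there is a free electron and a bare proton. Summing over pairs gives
\begin{equation}\label{eq:clock}
\E\sum_{t<\tau}D_t\le3P^9\Lambda^2 .
\end{equation}
On search steps $D_t\ge\eta^3\Lambda^4/(4P^8)$. If $\tau=T$, there were at least $T-kT_c\ge\eta^{-3}/2$ such steps. So $\Pr(\tau=T)\le24P^{17}/\Lambda^2\le P^{-3}$.

\emph{Condition (G2).} Take $V=|z_i-z_i^0|^2$, stopped at $\tau$ or when $i$ stops being free. Then $\cD V\le2P\Lambda^{-4}$, and we may take $M=4/\Lambda$. By \eqref{eq:clock}, the stopped value has expectation at most $6P^{10}\Lambda^{-2}+24P^2/\Lambda+\eta^{0.01}\le P^{-4}$. So (G2) fails at $\tau$ with probability at most $P^{-3}$.

\emph{Condition (G4).} Fix electrons $i\ne i'$ and protons $j,j'$, which may be equal. Put $r=|y_i-q_j|$, $r'=|y_{i'}-q_{j'}|$ and $\tau'=\min(\tau_{ij},\tau_{i'j'})$. With $W=P^9$, take
\[
V=\mathrm{Re}\,\frac{W}{W+r+\mathrm ir'}=\frac{W(W+r)}{(W+r)^2+r'^2}.
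\]
This function is positive and harmonic, so $\cD V=0$. We may take $M=1/W$, and $V_0\le W/r_0\le P^{-7}$. Hence $\E V_{\tau'}\le8P^{-7}$. If these four particles violate (G4) at $\tau$, then $\tau'=\tau$ and $r,r'\le P$, so $V_{\tau'}\ge1/2$. Summing over at most $P^4$ choices, (G4) fails at $\tau$ with probability at most $16P^{-3}$.

The total failure probability is at most $\eta^{0.02}+21P^{-3}\le P^{-2}$.
\end{proof}

\section{Local Convergence}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Extend the list $x=(x_\alpha)$ by the charges $a_i$ with $i\notin\pi([k])$, and set $h_\alpha=1$ for these. Then $N=N^\pi$ is a diagonal quadratic form in $x$, with $N=\cO(|x|^2)$ and $|x|^2=\cO(N)$. In particular $N_0=\cO(\nu^2)$. Stop the process when $N>\eta^{1/2}$, or when an electron outside $\pi([k])$ has moved more than $1$.

Before stopping, no proton is bare and \eqref{eq:dyn} is exact. The field on an electron, apart from that of its partner, is $\cO(\kappa|x|)$ by \eqref{eq:K}, and so is its gradient. As in Lemma~\ref{lem:field}(c),
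\[
\E_t\Delta x_\alpha=-\eta h_\alpha x_\alpha+\cO\big(\eta|x|(|x|+\kappa)\big).
\]
The residual is $e(X)=\cO(|x|(1+|X|))$. So $\E_t|\Delta x|^2=\cO(\eta^2N)$, and $\E_t|\Delta v_i|=\cO(\eta N)$ for $i\notin\pi([k])$. Since $h_\alpha\ge P^{-4}$,
\[
\E_tN_{t+1}\le\big(1-2\eta P^{-4}+\cO(\eta^{5/4})\big)N_t\le(1-\eta P^{-4})N_t .
\]
Thus the stopped process $(1-\eta P^{-4})^{-t}N_t$ is a non-negative supermartingale. The probability that it ever exceeds $\eta^{1/2}$ is $\cO(\nu^2\eta^{-1/2})=\cO(\eta^{0.44})$. The expected distance travelled before stopping by the electrons outside $\pi([k])$ is $\cO\big(\eta\sum_t(1-\eta P^{-4})^tN_0\big)=\cO(\nu^2)$. So with probability at least $1-\eta^{0.4}$ the process never stops and the stated bound holds.
\end{proof}

\section{Convergence with Exact Gradients}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:init} before the shift. After the shift, $P\Lambda\le y_i^0\le3P\Lambda$, so every electron starts to the right of every proton. Put $Y_0=P^5\Lambda$. The dynamics is \eqref{eq:dyn} with $\xi_i=\zeta_i=0$ and an extra displacement $-\eta^3(v_i+Y_0e_1)$. Define the phases and $\tau$ as before. The extra displacement is $\cO(\eta^3)$ before $\tau$, so Lemma~\ref{lem:capture} applies. The run is deterministic given the initialization, so (G1) does not fail.

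Consider times $t\le T'=\lfloor P^{-3}\eta^{-3}\rfloor$. Under the penalty alone, electron $i$ would follow the path
\[
\bar v_i(t)=(\bar y_i,\bar z_i)=-Y_0e_1+(1-\eta^3)^t(v_i^0+Y_0e_1).
\]
Each $\bar y_i$ decreases by between $0.9\eta^3Y_0$ and $1.1\eta^3Y_0$ per step, and $\bar y_i<-2\Lambda$ for $t\ge T'/2$. The penalty moves each $z_i$ by less than $1/4$ in total.

Suppose that at some time $|\bar y_i-q_j|\le6P$ and $|\bar y_{i'}-q_{j'}|\le6P$, where $i\ne i'$. The ratio $(\bar y_{i'}+Y_0)/(\bar y_i+Y_0)$ does not depend on $t$. So, given $y_i^0$, this event confines $y_{i'}^0$ to an interval of length at most $30P$. The density of $y_{i'}^0$ is at most $\sqrt P/\Lambda$. By a union bound, with probability at least $1-P^{-10}$ no such coincidence occurs, and we assume this from now on.

Call a free electron \emph{near} once $y_i$ has come within $P$ of a bare $q_j$. Until then $U(v_i)$ and $\nabla U(v_i)$ are negligible. By Lemma~\ref{lem:field}(a), $a_i=\cO(\kappa\nu)$, and $L$ moves $v_i$ by $\cO(\eta\kappa^2\nu^2)=\cO(\eta^{3.62})$ per step. So $|v_i-\bar v_i|\le\eta^{1/2}$ until $i$ is near.

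Suppose $i$ becomes near $q_j$ at time $t_0$. It arrives from the right. While $i$ is free, $j$ is bare and $1<y_i-q_j\le P$, we have
\[
\Delta a_i=-\eta a_i+\eta b_jK(v_i-p_j)+\cO(\eta\kappa\nu).
\]
It follows that $a_i=\cO(\kappa)$ and $b_ja_i\ge-\cO(\kappa\nu)$. So $L$ moves $v_i$ by $-\lambda_t\Gamma(v_i-p_j)+\cO(\eta^{3.15})$, for some $\lambda_t\ge0$. Hence $y_i$ decreases by at least $\eta^3Y_0/2+\lambda_t\Lambda^2/R^2$ per step, and it reaches $q_j+1$ within $2P/(\eta^3Y_0)$ steps. We also get $\sum_t\lambda_t\le PR^2/\Lambda^2$. So the attraction moves $z_i$ by at most $P^2/\Lambda^2$, and (G2) is preserved.

During these steps and the capture phase that follows, each $\bar y_l$ moves by at most $3P$. At time $t_0$, $\bar y_i$ is within $P+1$ of $q_j$, so every other $\bar y_l$ is more than $6P$ from all of $q_1,\dots,q_k$. Therefore no other electron becomes near before $i$ is bound. By induction the electrons become near one at a time, which gives (G4). Free electrons satisfy $|y_i-\bar y_i|\le4P$, which gives (G3).

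So no condition fails up to time $T'$. A free electron always lies to the right of every bare proton, and this is impossible once $\bar y_i<-2\Lambda$. Since $n\ge k$, no proton is then bare, and the run succeeds by time $\lceil T'/2\rceil+T_c\le T'$. At that time $N^\pi=\cO(\nu^2)\le\eta^{0.9}$.
\end{proof}

\end{document}
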